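\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{fact}{Fact}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\algtext*{EndFor}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\A}{\mathcal{A}}

\title{Randomness does not give a local constant-factor approximation for MDS in unit disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since 2008 it has been known that no deterministic distributed algorithm finds a constant approximation of a minimum dominating set (MDS) in unit disk graphs in constant time. The graphs used in that proof are easy for randomized algorithms, and to our knowledge the randomized case has remained open. We show that random bits do not make the problem local. Every constant approximation needs $\Omega(\log^{**}n)$ rounds, where $\log^{**}$ counts the iterations of $\log^*$. This holds already in unit interval graphs, for any positive constant success probability, and for quantum algorithms. It extends to connected dominating sets, to the linear relaxation of MDS and to maximum independent sets. In the proof, as in an algorithm for anonymous planar networks, the sizes of neighbourhoods can do the work of identifiers.
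\end{abstract}

\section{Introduction}

A distributed algorithm is local if its number of rounds does not depend on the size of the network. Such algorithms are attractive in wireless networks, where links change often and only a small part of the solution should be recomputed. A basic task there is to choose few nodes such that every other node has a chosen neighbour. The standard model of such a network is a unit disk graph, and the nodes usually do not know their coordinates.

Lenzen and Wattenhofer \cite{LW08} proved that no deterministic local algorithm approximates MDS within a constant factor in these graphs. Their proof uses the $k$-th power of a long cycle with badly assigned identifiers. A randomized algorithm can ignore the identifiers, and then this graph is easy. Let every vertex draw a random label and nominate the vertex with the largest label in its closed neighbourhood. Two consecutive vertices nominate differently with probability $2/(2k+2)$. So the expected number of nominees is at most $n/(k+1)$, less than twice the optimum. It is natural to ask whether some local randomized rule works in all unit disk graphs. We prove that none does.

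Our construction has a parallel in the algorithm of Wawrzyniak \cite{Waw13} for planar graphs without identifiers. There each vertex nominates a neighbour with the largest neighbourhood. Groups of vertices with almost equal neighbourhoods can produce too many nominees, so the comparison is run again on the nominees, and planarity bounds the result. Our construction resembles this in two features: sizes of neighbourhoods can replace identifiers, and a step based on sizes can be applied again to its own result. Here both are on the side of the adversary. Identifiers are written into the sizes of groups of vertices with almost equal neighbourhoods, where an algorithm cannot draw them afresh. Each repetition of this step takes one unit of sight away from the algorithm.

\subsection{Related Work}

In sparse graphs local constant approximations exist. For planar graphs see \cite{LPW13,Waw13}, and for classes of bounded expansion see \cite{HKOSV}. The planar ratio has recently been brought down to $8+\varepsilon$ \cite{Waw26} and then to $7+\varepsilon$ \cite{AS26}, which meets the deterministic lower bound of \cite{HLS14}.

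In unit disk graphs a maximal independent set is a $5$-approximation of MDS. Schneider and Wattenhofer \cite{SW10} compute one in $O(\log^*n)$ rounds. Nominations by random labels were analysed by Gao et al.\ \cite{GGHZZ03}, and one-round randomized algorithms for independent sets by Halld\'orsson and Konrad \cite{HK18}.

The closest earlier result is the bound of \cite{LW08} (see also \cite{LPW13}): for deterministic algorithms, the product of the ratio and the running time is $\Omega(\log^*n)$. The recent bounds for powers of paths in \cite{ASW26} are also deterministic. The randomized lower bounds that we know for more than one round do not apply here. Naor's extension \cite{Naor91} of Linial's bound \cite{Lin92} concerns exact symmetry breaking on a cycle, where taking all vertices is already a $3$-approximation of MDS. The graphs of Kuhn, Moscibroda and Wattenhofer \cite{KMW16} have arbitrarily large independent sets in balls of constant radius, so they are not unit disk graphs.

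Two tools in our proof are borrowed. Removing the rounds one at a time goes back to Linial \cite{Lin92}. Using Ramsey's theorem to make identifiers useless is due to Naor and Stockmeyer \cite{NS95}, and it was applied to approximation in \cite{CHW08}. We apply the theorem to sizes of vertex sets instead, once for each removed unit of sight.

\subsection{Main Results and Organisation}

Let $M$ denote a minimum dominating set of the input graph.

\begin{theorem}\label{thm:main}
Let $\rho\ge1$ and $\delta>0$ be constants. Suppose that on every connected unit interval graph with $n$ vertices, a randomized or quantum algorithm returns with probability at least $\delta$ a dominating set $D$ with $|D|\le\rho|M|$. Then the algorithm needs $\Omega(\log^{**}n)$ rounds.
\end{theorem}

By Markov's inequality this also covers algorithms with a constant expected ratio. We do not determine the exact complexity, since the best upper bound remains $O(\log^*n)$.

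We first fix the model. Section~\ref{sec:con} describes the hard graph. Section~\ref{sec:an} analyses it and ends with Theorem~\ref{thm:full}, which gives a trade-off between time and ratio and also covers independent sets. Section~\ref{sec:end} states what is left open.

\subsection{Model and Notation}

In a \emph{unit disk graph} the vertices are points of the plane, and two are adjacent when their distance is at most $1$. If the points lie on a line, it is a \emph{unit interval graph}. We write $N^+_A$ for the inclusive neighbourhood of a set $A$. The symbols $[a,b]$ and $[a,b)$ denote intervals of integers, and $f^j$ is the $j$-th iterate of a map $f$.

We work in the $\mathcal{LOCAL}$ model. The vertices know $n$ and have distinct identifiers from $[1,n]$. They may send messages of any size and use private or shared random bits. An algorithm $\A$ runs for $T\ge1$ rounds and returns a set $D$ of vertices. We put $R:=T+1$.

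We always run $\A$ with a uniformly random assignment of identifiers and independent, uniformly random port numberings. A guarantee that holds for every assignment also holds for a random one. The only property of $\A$ that we use is the following.

\begin{quote}
\textbf{(L)} Let $G,G'$ have $n$ vertices each, and let $A\subseteq V(G)$ and $A'\subseteq V(G')$. Consider the subgraphs induced by the vertices within distance $R$ of $A$ and of $A'$. If an isomorphism between them maps $A$ onto $A'$, then $D$ meets $A$ in $G$ with the same probability as it meets $A'$ in $G'$.
\end{quote}

For randomized algorithms this is immediate, because the data that can reach $A$ and $A'$ in $T$ rounds have the same distribution. It also holds for quantum algorithms, even with shared entanglement, by the no-signalling principle \cite{GKM09}.

Let $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$. Then $\log^*n$ is the least $i$ with $\tow(i)\ge n$. We write $\lambda_j$ for the $j$-th iterate of $\log^*$, and $\log^{**}n$ for the least $j$ with $\lambda_j(n)\le1$.

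\section{Lower bound in unit interval graphs}

\subsection{Construction}\label{sec:con}

Fix integers $k\ge3$ and $L\ge4R$. Our graphs are described by a map that sends each vertex to its last neighbour.

\begin{defi}\label{def:frame}
A \emph{frame of size $m$} is a strictly increasing map $f:[0,t]\to[0,m]$ with $f(p)>p$ for all $p$, such that $f^{L-1}(0)$ is defined and equal to $t$, and $f(t)=m$. The elements of $[0,m]$ are its \emph{points}. For $n>m$, the graph $G_n(f)$ has vertex set $[0,n-1]$, and vertices $u<v$ are adjacent if and only if $u>t$ or $v\le f(u)$.
\end{defi}

Note that $f^j(p)$ is defined whenever $0\le j\le L$ and $p\le f^{L-j}(0)$. The vertices beyond $m$ only serve to make the number of vertices equal to $n$.

The \emph{base frame} is the map $p\mapsto p+k$ on $[0,(L-1)k]$. Its graph is a padded power of a path. An algorithm can read $k$ off this graph and choose about one vertex in $k$. Our aim is to hide $k$.

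The function \emph{Inflate} replaces each point $p<m$ by a \emph{bunch} $[\widehat p,\widehat{p+1})$ of points with almost equal neighbourhoods. (The word is borrowed from the planar analysis in \cite{Waw13}, where it denotes a family of parallel paths.) Its second argument is an increasing sequence $h_0<h_1<\cdots$ of powers of two with at least $m+1$ terms.

To see why this helps, look at the far end of what an algorithm sees. The points between $f(x)$ and $f(x+1)$ have the same earlier neighbours. Before inflation the algorithm can count them. Afterwards it sees only the total size of their bunches, which is a difference of two terms of $h$. We choose $h$ so that its terms tell the algorithm nothing. The result is again a frame, so the step can be repeated.

The choice of $h$ depends on the algorithm, through the following probabilities.

\begin{defi}\label{def:table}
A \emph{slot} of a frame $f$ is a pair $(p,q)$ of points with $p<q<f(p)$ and $q\le f^{L-2R}(0)$. A \emph{table of size $m$} assigns a real number $\varphi(f,p,q)$ between $0$ and $1$ to every slot of every frame of size at most $m$. For $m<n$, the \emph{table of $\A$} of size $m$ is
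\[
\varphi(f,p,q)=\Pr\big[\,\text{the set returned by $\A$ on $G_n(f)$ meets }[f^R(p),f^R(q))\,\big].
\]
\end{defi}

Let $m^*$ be the absolute constant of Lemma~\ref{lem:step} below. Choose an integer $m_0\ge\max\{m^*,kL\}$, put $m_{r+1}:=\tow(2m_r)$, and assume that $n>m_{2R+1}$.

\begin{algorithm}[ht]
\caption{HardGraph$(\A,n)$}
\begin{algorithmic}[1]
\State $\varphi:=$ the table of $\A$ of size $m_{2R+1}$
\For{$r=2R,2R-1,\dots,0$}
  \State $h^{(r)}:=$ the sequence given by Lemma~\ref{lem:step} for $\varphi$, $r$ and $m=m_r$
  \State replace $\varphi$ by the table $(f,p,q)\mapsto\varphi(\textit{Inflate}(f,h^{(r)}),\widehat p,\widehat q\,)$ of size $m_r$
\EndFor
\State $g:=$ the base frame
\For{$r=0,1,\dots,2R$}
  \State $g:=\textit{Inflate}(g,h^{(r)})$
\EndFor
\State \Return $G_n(g)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\floatname{algorithm}{Function}
\caption{Inflate$(f,h)$, for a frame $f:[0,t]\to[0,m]$}
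\begin{algorithmic}[1]
\State $\widehat p:=h_p-h_0$ for every $p\in[0,m]$
\For{$p\in[0,t)$ and $i\in[0,h_{p+1}-h_p)$}
  \State $g(\widehat p+i):=\widehat{f(p)}+i$
\EndFor
\State $g(\widehat t\,):=\widehat m$
\State \Return $g$
\end{algorithmic}
\end{algorithm}

We abbreviate $\textit{Inflate}(f,h)$ to $f[h]$.

\subsection{Analysis}\label{sec:an}

We will show that on the returned graph, $\A$ almost always chooses a vertex from every one of many disjoint sets, or from none of them. The first outcome is too expensive, and the second does not dominate. We need two well-known results. The second is a weak form of the Erd\H{o}s--Rado bound on Ramsey numbers.

\begin{lemma}[\cite{Rob69,LO93}]\label{lem:uig}
A graph is a unit interval graph if its vertices can be ordered so that, whenever $u<v<w$ and $uw$ is an edge, $uv$ and $vw$ are edges too.
\end{lemma}

\begin{lemma}[\cite{ER52}]\label{lem:ramsey}
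There is an absolute constant $C$ such that the following holds for all $s\ge a\ge1$ and $b\ge2$. Colour with $b$ colours the $a$-element subsets of a set that has at least $\tow(a+\log^*s+\log^*b+C)$ elements. Then there is an $s$-element subset all of whose $a$-element subsets have the same colour.
\end{lemma}

We begin with the basic properties of frames and of inflation.

\begin{fact}\label{fac:graph}
Let $f:[0,t]\to[0,m]$ be a frame, let $n>m$, and put $o_j:=f^j(0)$. The following hold in $G_n(f)$.
\begin{enumerate}\itemsep=0pt
\item[i)] The sets $[o_j,o_{j+1}]$ for $0\le j<L$, and the set $[t+1,n-1]$, are cliques.
\item[ii)] The graph is a connected unit interval graph. It has a connected dominating set of size $L$ and an independent set of size greater than $L/2$.
\item[iii)] If $a,b\le t$, then $N^+_{[f(a),b]}\subseteq[a,f(b)]$.
\end{enumerate}
\end{fact}

\begin{proof}
Put $\bar f(u):=f(u)$ for $u\le t$ and $\bar f(u):=n-1$ otherwise. This map is non-decreasing, and $u<v$ are adjacent exactly when $v\le\bar f(u)$. This gives i) and the condition of Lemma~\ref{lem:uig}.

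The cliques in i) cover the graph, and each contains one of $o_1,\dots,o_L$. These vertices form a path, so they are a connected dominating set. The set $\{o_0,o_2,o_4,\dots\}$ is independent because $o_{j+2}>f(o_j)$. This proves ii).

For iii), a vertex $u<a$ has $f(u)<f(a)$, so it has no neighbour in $[f(a),b]$. Every neighbour of a vertex $v\le b$ is at most $f(v)\le f(b)$.
\end{proof}

\begin{fact}\label{fac:inflate}
If $f$ is a frame of size $m$, then $g=f[h]$ is a frame of size less than $h_m$, and $g(\widehat p)=\widehat{f(p)}$ for all $p\le t$. If $(p,q)$ is a slot of $f$, then $(\widehat p,\widehat q\,)$ is a slot of $g$.
\end{fact}

\begin{proof}
Let $p<t$, so that $p<f(p)<m$. The terms of $h$ are distinct powers of two, hence
\[
h_{f(p)+1}-h_{f(p)}\ \ge\ h_{f(p)}\ \ge\ h_{p+1}\ >\ h_{p+1}-h_p .
\]
So $g$ maps the bunch of $p$ in order onto an initial part of the bunch of $f(p)$. It follows that $g$ is strictly increasing on $[0,\widehat t\,]$ and that $g(x)>x$.

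The identity $g(\widehat p)=\widehat{f(p)}$ holds by definition. It gives $g^{L-1}(0)=\widehat t$ and $g(\widehat t\,)=\widehat m<h_m$. As $p\mapsto\widehat p$ is strictly increasing, it also gives the claim about slots.
\end{proof}

Next we say precisely what an algorithm sees.

\begin{defi}\label{def:view}
Let $(p,q)$ be a slot of $f$ and let $0\le r\le2R$. The \emph{$r$-view} of the slot consists of the numbers $q-p$ and $f^r(q)-p$ and of the set
\[
\big\{(x-p,\,f(x)-p)\ :\ x\text{ and }f(x)\text{ both lie in }[p,f^r(q)]\big\}.
\]
By convention, all slots of all frames have the same $(-1)$-view. A table is \emph{$(r,\eta)$-local} if its values on any two slots with the same $r$-view differ by at most $\eta$. The two slots may belong to different frames.
\end{defi}

For $r\ge1$, the points $x$ recorded in the $r$-view are exactly those of $[p,f^{r-1}(q)]$. For $r=0$ no point is recorded, because $q<f(p)$.

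\begin{lemma}\label{lem:local}
The table of $\A$ is $(2R,0)$-local.
\end{lemma}

\begin{proof}
Let $(p,q)$ be a slot of $f$. Put $A:=[f^R(p),f^R(q))$ and $W:=[p,f^{2R}(q)]$. Since $f^{2R-1}(q)\le t$, we may apply Fact~\ref{fac:graph}~iii) $R$ times. It shows that all vertices within distance $R$ of $A$ lie in $W$.

Two vertices $u<v$ of $W$ are adjacent unless $u$ is recorded in the $2R$-view and $f(u)<v$. The ends of $A$ are obtained from $p$ and $q$ by following recorded pairs. So the $2R$-view determines, up to translation, both the subgraph induced by $W$ and the position of $A$ in it. The lemma follows from (L).
\end{proof}

The next lemma is the main property of inflation. It says that an $r$-view of the inflated frame reveals only an $(r-1)$-view of the original frame and some terms of $h$. For $0\le r\le2R$, define the \emph{$r$-support} of a slot $(p,q)$ of $f$ by
\[
S:=\{p,q\}\ \text{ if }r=0,\qquad S:=W\cup f(W)\ \text{ with }W:=[p,f^{r-1}(q)]\ \text{ if }r\ge1 .
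\]

\begin{lemma}\label{lem:hide}
Let $0\le r\le2R$. Suppose that a slot $(p,q)$ of $f$ and a slot $(p',q')$ of $f'$ have the same $(r-1)$-view. Then their $r$-supports $S$ and $S'$ have the same size. Let $\sigma:S\to S'$ be the increasing bijection. If $h_s=h'_{\sigma(s)}$ for all $s\in S$, then the slot $(\widehat p,\widehat q\,)$ of $f[h]$ and the slot $(\widehat{p'},\widehat{q'})$ of $f'[h']$ have the same $r$-view.
\end{lemma}

\begin{proof}
If $r=0$, both supports have two elements. The $0$-view of $(\widehat p,\widehat q\,)$ is determined by $h_q-h_p$, and the claim follows.

Let $r\ge1$. Put $w:=f^{r-1}(q)$, so that $W=[p,w]$ and $w\le t$. The points of $W$ whose images lie in $W$ form an initial part of $W$, and the $(r-1)$-view records these images. The other points of $W$ have distinct images, which lie beyond $w$ and appear in the same order as the points themselves. The same description holds for $f'$ and the corresponding interval $W'$. Hence $|S|=|S'|$. Moreover, $\sigma$ translates $W$ onto $W'$, maps $q$ to $q'$, and satisfies
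\begin{equation}\label{eq:sigma}
\sigma(f(x))=f'(\sigma(x))\qquad\text{for all }x\in W.
\end{equation}

By Fact~\ref{fac:inflate}, the $r$-view of $(\widehat p,\widehat q\,)$ is taken on the interval $[\widehat p,\widehat{f(w)}]$, and its recorded points are those of $[\widehat p,\widehat w]$. So it consists of the numbers $h_q-h_p$ and $h_{f(w)}-h_p$, the pair $(h_w-h_p,\ h_{f(w)}-h_p)$, and the pairs
\[
(h_x-h_p+i,\ \ h_{f(x)}-h_p+i)\qquad\text{for }x\in[p,w)\text{ and }0\le i<h_{x+1}-h_x .
\]
Every index of $h$ in this list belongs to $S$. By (\ref{eq:sigma}) and the assumption on $h'$, the list for $f'[h']$ is the same.
\end{proof}

It remains to make the terms of $h$ useless.

\begin{lemma}\label{lem:step}
There is an absolute constant $m^*$ such that the following holds for all $m\ge m^*$ and $0\le r\le2R$. Let $\varphi$ be an $(r,\eta)$-local table of size $\tow(2m)$. Then there are powers of two $h_0<\dots<h_m<\tow(2m)$ such that the table
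\[
\psi(f,p,q):=\varphi(f[h],\widehat p,\widehat q\,)
\]
of size $m$ is $(r-1,\ \eta+2/m)$-local.
\end{lemma}

\begin{proof}
Let $P$ be the set of powers of two smaller than $\tow(2m)$, so that $|P|=\tow(2m-1)$. Regard each $(m+1)$-element subset of $P$ as an increasing sequence $h$. Colour it with the list of the numbers
\[
\big\lfloor m\cdot\varphi(f[h],\widehat p,\widehat q\,)\big\rfloor ,
\]
indexed by all frames $f$ of size at most $m$ and all their slots $(p,q)$. These numbers are defined by Fact~\ref{fac:inflate}.

A frame is determined by its image, a subset of $[1,m]$, and it has at most $m^2$ slots. So there are at most $b:=(m+1)^{m^22^m}$ colours. Put $a:=m+1$ and $s:=(m+1)(m+2)$. Then $a+\log^*s+\log^*b+C=m+O(\log^*m)$, which is at most $2m-1$ if $m^*$ is large enough. By Lemma~\ref{lem:ramsey} there is a set $Y=\{y_1<\dots<y_s\}\subseteq P$ all of whose $(m+1)$-element subsets have the same colour. Let $h$ be any one of these subsets.

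Take a slot $(p,q)$ of $f$ and a slot $(p',q')$ of $f'$ with the same $(r-1)$-view, where both frames have size at most $m$. By Lemma~\ref{lem:hide} their $r$-supports can be written as $s_1<\dots<s_j$ and $s'_1<\dots<s'_j$, with $j\le m+1$. Choose increasing sequences $e_0,\dots,e_m$ and $e'_0,\dots,e'_m$ in $Y$ with
\[
e_{s_i}=e'_{s'_i}=y_{i(m+1)}\qquad\text{for }i=1,\dots,j .
\]
This is possible because $Y$ has at least $m$ elements before the first prescribed value, between any two consecutive ones, and after the last.

By Lemma~\ref{lem:hide}, the corresponding slots of $f[e]$ and $f'[e']$ have the same $r$-view. So their values in $\varphi$ differ by at most $\eta$. The sequences $h$, $e$ and $e'$ have the same colour. Hence the first of these two values is within $1/m$ of $\psi(f,p,q)$, and the second is within $1/m$ of $\psi(f',p',q')$. The triangle inequality finishes the proof.
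\end{proof}

We can now describe how $\A$ behaves on the graph $G_n(g)$ returned by \emph{HardGraph}. For a point $p$ of the base frame, let $p^*$ be the point of $g$ obtained by applying $p\mapsto\widehat p$ in each of the $2R+1$ inflations. Put $o_j:=g^j(0)$. By Fact~\ref{fac:inflate} we have $(jk)^*=o_j$. Define the \emph{cells}
\[
C_j:=\big[\,g^R(j^*),\ g^R((j+1)^*)\,\big)\qquad\text{for }0\le j<(L-2R)k .
\]
They form a partition of $[o_R,o_{L-R})$.

\begin{lemma}\label{lem:all}
With probability at least $1-8kL/m_0$, the set $D$ returned by $\A$ on $G_n(g)$ meets every cell or meets no cell.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the first table in \emph{HardGraph} is $(2R,0)$-local. Each pass of the first loop applies Lemma~\ref{lem:step}. So the last table $\varphi$ has size $m_0$ and is $(-1,\eta)$-local with
\[
\eta=\sum_{r=0}^{2R}\frac2{m_r}\le\frac4{m_0}.
\]
In other words, any two of its values differ by at most $\eta$.

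The base frame has size $kL\le m_0$, and the inflation with $h^{(r)}$ produces a frame of size less than $m_{r+1}$. So $g$ has size less than $n$. Unwinding the first loop, we see that the value of $\varphi$ on a slot $(p,q)$ of the base frame is the probability that $D$ meets $[g^R(p^*),g^R(q^*))$ in $G_n(g)$.

Let $E_j$ be the event that $D$ meets $C_j$. Consider consecutive cells $C_j$ and $C_{j+1}$. Since $k\ge3$, the pairs $(j,j+1)$, $(j+1,j+2)$ and $(j,j+2)$ are slots of the base frame. Their values are $\Pr[E_j]$, $\Pr[E_{j+1}]$ and $\Pr[E_j\cup E_{j+1}]$. Therefore
\[
\Pr[\text{exactly one of }E_j,E_{j+1}\text{ occurs}]=2\Pr[E_j\cup E_{j+1}]-\Pr[E_j]-\Pr[E_{j+1}]\le2\eta .
\]
There are fewer than $kL$ pairs of consecutive cells, so a union bound gives the lemma.
\end{proof}

It only remains to choose the parameters.

\begin{theorem}\label{thm:full}
There is an absolute constant $c$ such that the following holds. Let $T,\rho\ge1$ be integers, let $0<\delta<1$, and suppose that
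\[
\lambda_{2T+3}(n)\ \ge\ c\,T\rho^2/\delta .
\]
For every $T$-round algorithm satisfying \textup{(L)} there is a connected unit interval graph with $n$ vertices on which each of the following events has probability at most $\delta$.
\begin{enumerate}\itemsep=0pt
\item[a)] $D$ is dominating, and $|D|$ is at most $\rho$ times the size of a minimum connected dominating set. This includes the event that $D$ is dominating and $|D|\le\rho|M|$.
\item[b)] $D$ is independent, and $|D|$ is at least $1/\rho$ times the size of a maximum independent set.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k:=2\rho+1$, $L:=3Rk$ and $m_0:=\lceil\max\{m^*,8kL/\delta\}\rceil$. Since $8kL\le432\,T\rho^2$, a large enough $c$ gives $\lambda_{2R+1}(n)>4m_0$. Hence $n>\tow^{2R+1}(4m_0)$. We also have $4m_{r+1}=4\tow(2m_r)\le\tow(4m_r)$ for every $r$, so $n>m_{2R+1}$.

Thus \emph{HardGraph} is defined, and by Fact~\ref{fac:graph} it returns a connected unit interval graph. By Lemma~\ref{lem:all}, with probability at least $1-\delta$ one of the following two cases occurs. We show that each excludes both a) and b).

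\emph{The set $D$ meets every cell.} Then $|D|\ge(L-2R)k\ge Lk/2>\rho L$, while the graph has a connected dominating set of size $L$. So a) fails. The cells $C_0$ and $C_1$ lie in the clique $[o_R,o_{R+1}]$. So $D$ is not independent, and b) fails.

\emph{The set $D$ meets no cell.} By Fact~\ref{fac:graph}~iii), the inclusive neighbourhood of $o_{R+1}$ lies in $[o_R,o_{R+2}]$. This interval is covered by the cells because $R+2<L-R$. So $D$ is not dominating, and a) fails. By Fact~\ref{fac:graph}~i), the vertices outside the cells are covered by $2R+1$ cliques. If $D$ is independent, it therefore has at most $2R+1$ vertices. The graph has an independent set of size greater than $L/2>3R\rho\ge(2R+1)\rho$, so b) fails.
\end{proof}

Theorem~\ref{thm:main} follows. Apply Theorem~\ref{thm:full} with $\lceil\rho\rceil$ and $\delta/2$. For an algorithm as in Theorem~\ref{thm:main}, the assumption on $n$ must fail, so $\lambda_{2T+3}(n)=O(T)$. This gives $\log^{**}n\le2T+3+\log^{**}(O(T))$, that is,
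\[
T\ \ge\ \big(\tfrac12-o(1)\big)\log^{**}n .
\]
The same calculation applies to connected dominating sets and to independent sets.

The bound also holds for the linear relaxation of MDS. Suppose that a $T$-round algorithm always returns numbers $x_v\ge0$ whose sum over every inclusive neighbourhood is at least $1$. Put each $v$ into $D$ independently with probability $\min\{1,x_v\}$. The resulting algorithm satisfies (L). Take its graph from the proof of Theorem~\ref{thm:full} with $\delta=1/10$.

The set $D$ meets the inclusive neighbourhood of $o_{R+1}$ with probability at least $1-1/e$. By Lemma~\ref{lem:all}, it therefore meets every cell with probability at least $1-1/e-1/10>1/2$. So the expected value of $\sum_vx_v$ is at least $Lk/4>\rho L/2$, while the optimum is at most $L$.

\section{Conclusion}\label{sec:end}

We have shown that no local algorithm, whether deterministic, randomized or quantum, approximates MDS within a constant factor in unit disk graphs without coordinates. The same is true in every class that contains the unit interval graphs, such as interval, chordal and disk graphs. In planar graphs, comparing the sizes of neighbourhoods a fixed number of times is enough \cite{Waw13}. In unit interval graphs, these sizes can be arranged so that no fixed number of rounds is enough for any algorithm.

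A gap remains between our bound $\Omega(\log^{**}n)$ and the upper bound $O(\log^*n)$ of \cite{SW10}. The loss comes from Lemma~\ref{lem:step}, which colours sets as large as the whole frame, so that each inflation costs a tower instead of one exponential. We do not know whether this can be avoided, or whether a randomized algorithm can find a constant approximation in $o(\log^*n)$ rounds.

\end{document}
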